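\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Tr{\mathrm{Tr}\,}
\def\cF{{\cal F}}
\begin{document}

\title{\Large\bf Meta-Stable Dynamical SUSY Breaking from a Probe D7-Brane in the Klebanov-Strassler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $SU(2N+N_f)\times SU(N)$ conifold gauge theory with $N_f\ge1$ light flavors and a quartic superpotential has long-lived SUSY breaking vacua at large 't Hooft coupling. They are described by probe D7-branes in the Klebanov-Strassler geometry, with no antibranes. The meson is dual to the position of a D7-brane, and we compute its K\"ahler metric on the entire baryonic branch. A quark mass drives the baryonic modulus to the Klebanov-Strassler point. A small quartic quark coupling then gives an isolated meta-stable vacuum, together with a SUSY vacuum that is visible in the same probe approximation.
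\end{abstract}

\section{Introduction}

Intriligator, Seiberg, and Shih (ISS) found meta-stable SUSY breaking vacua in SQCD with light quarks \cite{ISS}. Hirano carried their mechanism over to the $SU(N+M)\times SU(N)$ theory dual to the Klebanov-Strassler (KS) geometry \cite{KS,Hirano}. He found such vacua for $N<M\le N+N_f-1$, which requires $N_f\ge2$, and proposed that they might be seen with a few probe branes. His analysis needs the $SU(N)$ factor to be weakly coupled and the quartic coupling to be small. Whether the vacua exist in the supergravity regime was left open, and the SUSY vacua were not expected to be visible there.

The best known meta-stable state of the KS background is that of anti-D3-branes at the tip \cite{KPV}. It has been combined with flavor branes that mediate the breaking \cite{HGM}, and related to ISS vacua in orbifolds of the conifold \cite{ABFK}. The non-supersymmetric D7-branes of \cite{SS,DKuS} are of a different kind, since they break SUSY already through their asymptotics. On the field theory side, the case with as many flavors as colors has resisted analysis. The vacuum conjectured there by ISS depends on the signs of K\"ahler coefficients, for both mesons and baryons, that cannot be calculated in field theory \cite{KSV}.

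In this paper we take $M=N+N_f$, so that the larger gauge factor has as many flavors as colors, and compute the required K\"ahler metric from the gravity dual. The results are as follows.
\begin{enumerate}
\item The meson is a normalizable mode of a D7-brane at $z_4=\mu$. Its K\"ahler metric is the one-dimensional integral (\ref{K}), for all $\mu$ and on the whole baryonic branch.
\item At every $\mu$ the metric has a strict global maximum at the KS point. A quark mass therefore stabilizes the baryonic modulus there.
\item Let $m$ be the quark mass and $\xi$ the quartic quark coupling. If $m$ is small and $|m/\xi|$ is large enough in units of the confinement scale, there is an isolated SUSY breaking vacuum for every $N_f\ge1$. At large $N$ no phase has to be tuned. Its energy is of order $|m|^2$, and its bounce action grows at least as $|m|^{-2}$ when $m\to0$ at fixed $m/\xi$.
\end{enumerate}
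This realizes the proposal of \cite{Hirano} in the supergravity regime, and with one flavor in place of two. We assume the gauge/string duality for the flavored cascade, and work to leading order in $1/g_sN$ and $g_sN_f$.

Several ingredients are known. The embedding is Kuperstein's \cite{Kup}. Its supersymmetric gauge field on the baryonic branch was found by Dymarsky \cite{Dym}, and the SUSY vacua of the flavored theory were studied in \cite{BD}. In these works $\mu$ is a fixed mass parameter. Letting it fluctuate is an instance of the alternative quantization of \cite{KW}. The formula we use for the kinetic term is a case of Martucci's K\"ahler form on the space of D-branes \cite{Mar}. To our knowledge the three results above are new.

Section 2 introduces the gauge theory and identifies its meson with the position of the D7-brane. Section 3 reviews the baryonic branch and the probe. The K\"ahler metric is computed in section 4, and the vacua and their lifetime in section 5. Section 6 discusses the scope of the result.

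\section{A model with quartic superpotential}

The gauge group is $SU(N_1)\times SU(N)$ with $N_1=2N+N_f$, regarded as the last step of the cascade. There are bi-fundamentals $A_\alpha$, $B_{\dot\alpha}$ with $\alpha,\dot\alpha=1,2$, and $N_f$ flavors $Q,\widetilde Q$ of $SU(N_1)$. The $SU(N_1)$ mesons are
\begin{equation}
Y_{\alpha\dot\alpha}=A_\alpha B_{\dot\alpha}\ ,\quad Z_\alpha=A_\alpha Q\ ,\quad
\widetilde Z_{\dot\alpha}=\widetilde QB_{\dot\alpha}\ ,\quad Z=\widetilde QQ\ .
\end{equation}
They form an $N_1\times N_1$ matrix ${\cal M}$. The superpotential is $W_0+\delta W$, with
\begin{align}
W_0&=\lambda\Tr(Y_{11}Y_{22}-Y_{12}Y_{21})+\kappa\Tr(\widetilde Z_1Z_1+\widetilde Z_2Z_2)\ ,\\
\delta W&=m\Tr Z+\frac{\xi}{2}\Tr Z^2\ .
\end{align}
The coupling $\kappa$ is the one associated with the Kuperstein embedding, and breaks $SO(4)$ to $SO(3)$. Neither $\lambda$ nor $\kappa$ is assumed small. The coupling $\xi$ is the deformation studied for SQCD in \cite{GK}. We do not need the $SU(N)$ quarks of \cite{Hirano}. Any pair of ranks in the range considered there is covered by making all but $M-N$ flavors heavy.

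\subsection*{The moduli space}

First set $\delta W=0$. The $SU(N_1)$ factor has a quantum deformed moduli space \cite{Sei}, described by
\begin{equation}
W=W_0+X\left(\det{\cal M}-{\cal B}\widetilde{\cal B}-\Lambda^{2N_1}\right)\ .
\end{equation}
On the baryonic branch the F-terms of the baryons ${\cal B},\widetilde{\cal B}$ set $X=0$, and the constraint fixes ${\cal B}\widetilde{\cal B}$. The field $Z$ then drops out of $W$. All $SU(N)$ charged mesons have masses independent of $Z$. They leave pure $SU(N)$ Yang-Mills theory, whose gaugino condensate $S$ takes $N$ values related by $e^{2\pi i/N}$ and is independent of $Z$. The massless fields are thus the matrix $Z$ and the baryonic modulus ${\cal B}/\widetilde{\cal B}$.

Now turn on a small $\delta W$, with $\xi$ of the same order as $m$. The potential on the moduli space is
\begin{equation}
V=K^{Z\bar Z}\,\partial_Z\delta W\,\overline{\partial_Z\delta W}+O(m^3)\ ,
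\label{Vgen}
\end{equation}
where $K^{Z\bar Z}$ is the inverse K\"ahler metric of the theory with $\delta W=0$. Massive states do not contribute at this order. Indeed, the second order energy is the two-point function of the F-component of $\delta W$ at zero momentum. By supersymmetry this is $p^2$ times the two-point function of its lowest component, so only the massless pole survives.

\subsection*{The meson as a D7-brane position}

To locate the D7-brane we add a probe D3-brane and ask where the 3-7 strings become massless, as in \cite{Ouy}. Take $N_f=1$, $\delta W=0$, and raise both ranks by one. The larger factor now has one more flavor than colors, and confines with baryons $(b^\alpha,\chi)$ and $(\widetilde b^{\dot\alpha},\widetilde\chi)$. After a rescaling,
\begin{equation}
W=W_0+b^\alpha Y_{\alpha\dot\alpha}\widetilde b^{\dot\alpha}
+b^\alpha Z_\alpha\widetilde\chi+\chi\widetilde Z_{\dot\alpha}\widetilde b^{\dot\alpha}
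+\chi Z\widetilde\chi\ .
\end{equation}
We have dropped the term $\det{\cal M}$, which does not contribute on the branch where $b$ and $\widetilde b$ break $SU(N+1)$ to $SU(N)$ and $Y$ has low rank. On this branch the position of the D3-brane on the deformed conifold is given by \cite{KS,DKS}
\begin{equation}
\Tr Y_{\alpha\dot\alpha}=\varepsilon\,(z_4+i\vec z\cdot\vec\sigma)_{\alpha\dot\alpha}\ ,\qquad
\sum_{i=1}^4z_i^2=1\ ,\qquad \varepsilon^2\propto S/\lambda\ .
\end{equation}
Integrating out $Z_\alpha$ and $\widetilde Z_{\dot\alpha}$ gives $\chi\widetilde\chi$ the mass $Z-\kappa^{-1}\sum_\alpha b^\alpha\widetilde b^\alpha$. The F-terms of $Y$ give $\sum_\alpha b^\alpha\widetilde b^\alpha=-\lambda\Tr(Y_{11}+Y_{22})$. The mass is therefore $Z+2\lambda\varepsilon z_4/\kappa$, and the D7-brane wraps
\begin{equation}
\Sigma_\mu=\{z_4=\mu\}\ ,\qquad Z=Z_0\,\mu\ ,\qquad Z_0=-\frac{2\lambda\varepsilon}{\kappa}\ .
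\label{dict}
\end{equation}
The constant $Z_0$ cannot depend on the baryonic modulus, by holomorphy and baryon number symmetry. For $N_f>1$ the positions are the eigenvalues of $Z/Z_0$.

Two facts complete the identification. First, $Z$ is a massless field, so $\mu$ must be free to fluctuate and has no superpotential when $\delta W=0$. This boundary condition is allowed because the mode is normalizable, as we shall verify. It reflects the fact that $\widetilde QQ$ and its source both have dimension $3/2$ in the conformal limit. Second, the $SO(3)$ invariant SUSY gauge fields on $\Sigma_\mu$ are labeled by an integer flux $n$ through its two-sphere \cite{BD}. The surface is $\vec z^{\,2}=1-\mu^2$, so carrying $\mu$ around $1$ reverses the orientation of the sphere and sends $n$ to $-n$. The branch found above is single-valued in $Z$. Hence $n=0$.

\section{The baryonic branch and the D7-brane probe}

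Let $\sum|z_i|^2=\cosh\tau$. There are three $SO(4)$ invariant real $(1,1)$-forms. At the point $z=(\cosh\frac\tau2,\,i\sinh\frac\tau2,0,0)$ they are
\begin{equation}
e_0=i\,\partial\tau\wedge\bar\partial\tau\ ,\qquad
e_\pm=\frac{i}{2\sinh\tau}\,d(z_3\pm iz_4)\wedge d\,\overline{(z_3\pm iz_4)}\ .
\end{equation}
They satisfy $e_++e_-=i\partial\bar\partial\tau$, and a reflection in $O(4)$ exchanges $e_+$ and $e_-$. Define
\begin{equation}
q=\tau\coth\tau-1\ ,\qquad p^3=\tfrac34(\sinh2\tau-2\tau)\ ,\qquad L^2=\tfrac12g_sN\alpha'\ ,
\end{equation}
so that $p^2p'=\sinh^2\tau$. The Ricci-flat K\"ahler form is $\ell^2[p'e_0+p(e_++e_-)]$, where $\ell^2=12^{-1/3}\epsilon^{4/3}$ in the notation of \cite{KS}.

The baryonic branch \cite{GHK,BGMPZ} is a family of backgrounds labeled by a real parameter $u$, which measures $\ln|{\cal B}/\widetilde{\cal B}|$. We take $u>0$, since a ${\bf Z}_2$ symmetry reverses its sign. We use the form of the solution developed in \cite{HNP,MM} and collected in eqs.~(2)--(8) of \cite{EGNP}, where the radial coordinate is $\tau/2$ and the function called $P$ is our $NP/u$.

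The string frame metric is $e^{2a}dx_{1,3}^2+ds_6^2$, the dilaton is $g_se^\Phi$, and $J$ is the fundamental form of $ds_6^2$. With $\cos\theta=e^\Phi$ and $U=u\ell^2/L^2$,
\begin{gather}
e^{2a}=U\cot\theta\ ,\qquad J=\sin\theta\,\hat J\ ,\qquad B_2=\cos\theta\,\hat J\ ,\nonumber\\
\hat J=\frac{L^2}{u}\,e^\Phi\left[P'e_0+(P+uq)e_++(P-uq)e_-\right]\ .
\label{bg}
\end{gather}
The functions $P(\tau)$ and $\Phi(\tau)$ obey
\begin{equation}
P'\,(P^2-u^2q^2)=e^{-4\Phi}\sinh^2\tau\ ,\qquad \Phi'=\frac{u^2qq'}{P^2-u^2q^2}\ ,
\label{master}
\end{equation}
with $P(0)=0$, and with $P/p\to1$ and $\Phi\to0$ at infinity. Eliminating $\Phi$ gives the master equation of \cite{HNP}. The KS solution with $N$ units of flux is the limit $u\to0$.

Let $\cF$ be the gauge invariant two-form on a D7-brane, and set
\begin{equation}
\Theta_{2k}=\frac{1}{k!}\,e^{2a-\Phi}\,{\rm Im}\left[e^{i\theta}(\cF-iJ)^k\right]\ .
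\end{equation}
A holomorphic D7-brane is supersymmetric if $\cF$ is of type $(1,1)$ and $\Theta_4$ vanishes on it; this is eq.~(17) of \cite{Dym}. In our variables the $n=0$ solution of \cite{Dym} is the pull-back of
\begin{equation}
\cF=B_2-\omega\ ,\qquad \omega=\frac{L^2}{u}\left[y'e_0+y(e_++e_-)\right]\ ,\qquad
y=e^\Phi\sqrt{P^2-u^2q^2}\ .
\label{F}
\end{equation}
Here $\omega$ is exact, being $i\partial\bar\partial$ of a function of $\tau$.

We check this solution, since the same algebra is needed below. From (\ref{master}),
\begin{equation}
yy'=e^{2\Phi}PP'\ ,\qquad e^{2\Phi}P'y^2=\sinh^2\tau\ .
\label{yid}
\end{equation}
Using $\cF-iJ=e^{-i\theta}\hat J-\omega$ and $e^{2a-\Phi}\sin\theta=U$, we find
\begin{equation}
\Theta_4=\frac U2\,(\omega^2-\hat J^2)=-\ell^2L^2e^{2\Phi}P'q\;e_0\wedge(e_+-e_-)\ .
\end{equation}
This is odd under reflections. Each point of $\Sigma_\mu$ is fixed by a reflection in $O(3)$, namely the one in a plane containing ${\rm Re}\,\vec z$ and ${\rm Im}\,\vec z$. That reflection acts holomorphically and so preserves the orientation of $\Sigma_\mu$. Hence $\Theta_4$ vanishes on $\Sigma_\mu$ for every $\mu$.

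In addition $d\Theta_4=0$ in six dimensions. The reason is that $d\Theta_4$ is an odd invariant five-form, whereas the only invariant five-forms are dual to ${\rm Re}\,\partial\tau$ and ${\rm Im}\,\partial\tau$, which are even.

\section{The K\"ahler metric of the meson}

\subsection*{The kinetic term}

Let $\mu$ vary slowly in time, and take $\cF$ to be the pull-back of (\ref{F}) to the moving brane. We choose worldvolume coordinates in which the velocity $v$ is normal to $\Sigma_\mu$. The Chern-Simons term has no two-derivative part, because each RR potential has either four spacetime legs or none. With $E=(g+\cF)|_{\Sigma_\mu}$, the DBI action gives
\begin{equation}
{\cal L}=\frac{T_7}{2}\int_{\Sigma_\mu}e^{2a-\Phi}\sqrt{\det E}
\left[|v|^2+(E^{-1})^{ij}(\iota_v\cF)_i(\iota_v\cF)_j\right]\ ,
\label{DBI}
\end{equation}
where $T_7^{-1}=(2\pi)^7g_s\alpha'^4$.

At a point of $\Sigma_\mu$ choose a unitary frame whose third direction is normal. In this frame $\cF$ is a Hermitian matrix $f$, and we diagonalize its tangential block, with eigenvalues $f_1,f_2$. The integrand of (\ref{DBI}) is then $e^{2a-\Phi}|v|^2{\rm vol}_\Sigma$ times
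\begin{equation}
\Delta\left(1+\sum_{j=1,2}\frac{|f_{j\bar3}|^2}{1+f_j^2}\right)\ ,\qquad
\Delta=\sqrt{(1+f_1^2)(1+f_2^2)}\ .
\label{dens}
\end{equation}
The SUSY condition says that $e^{i\theta}(f_1-i)(f_2-i)$ is real. It equals $-\Delta$, the sign being fixed by continuity from $u=0$, where $f_1=-f_2$. Therefore
\begin{equation}
e^{i\theta}\det(f-i)=-\Delta\left(f_{3\bar3}-i-\sum_{j=1,2}\frac{|f_{j\bar3}|^2}{f_j-i}\right)\ ,
\end{equation}
and the imaginary part of this is exactly (\ref{dens}). The normal plane maps conformally to the $\mu$ plane, so $|v|^2{\rm vol}_\Sigma=|\dot\mu|^2{\rm vol}_6/d^2\mu$. We obtain
\begin{equation}
{\cal L}=K_{\mu\bar\mu}|\dot\mu|^2\ ,\qquad
K_{\mu\bar\mu}\,d^2\mu=\frac{T_7}{2}\int_{\Sigma_\mu}\Theta_6\ ,
\label{push}
\end{equation}
where the integral is along the fibers of $z\mapsto z_4$ and $d^2\mu=d{\rm Re}\mu\,d{\rm Im}\mu$.

We must also check the Gauss law. A time component $\alpha$ of the gauge field shifts $\iota_v\cF$ by $d\alpha$. The term of (\ref{DBI}) linear in $\alpha$ has coefficients $e^{2a-\Phi}\Delta f_{3\bar\jmath}/(1+f_j^2)$. Since
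\begin{equation}
{\rm Im}\left[e^{i\theta}(f_2-i)\right]=-{\rm Im}\,\frac{\Delta}{f_1-i}=-\frac{\Delta}{1+f_1^2}\ ,
\end{equation}
and likewise with $1\leftrightarrow2$, these are the components of $\Theta_4$ with one normal leg. The linear term is thus proportional to the fiber integral of $\Theta_4\wedge d\alpha\wedge d\bar\mu$, plus its conjugate. It vanishes because $\Theta_4$ is closed and restricts to zero on the fibers. So $\alpha=0$ solves the constraint.

\subsection*{Evaluation}

From (\ref{bg}), (\ref{F}) and (\ref{yid}),
\begin{equation}
\Theta_6=\frac U6\left(3\hat J^2\omega-\omega^3-2\cos\theta\,\hat J^3\right)
=\ell^2L^4\,\rho_u\,\sinh^2\tau\;e_0\wedge e_+\wedge e_-\ ,
\end{equation}
where
\begin{equation}
\rho_u=\frac{2(R-1)}{u^2}\ ,\qquad R=\frac Py\ .
\end{equation}
The measure is $\sinh^2\tau\,e_0\wedge e_+\wedge e_-=32\,\delta^2(z\cdot z-1)\,d^8z$. For any function $F$,
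\begin{equation}
\int d^6z\;\delta^2(\vec z^{\,2}-\zeta)\,F(|\vec z|^2)=\frac{\pi^2}{2}\int_{|\zeta|}^\infty F(s)\,ds\ .
\label{fiber}
\end{equation}
To see this, make $\zeta$ positive by a phase rotation and write $\vec z=\vec x_1+i\vec x_2$. Integrating $\delta(2\vec x_1\cdot\vec x_2)$ over the angles leaves $\pi^2\int d(x_1^2)\,d(x_2^2)\,\delta(x_1^2-x_2^2-\zeta)\,F(x_1^2+x_2^2)$, which is (\ref{fiber}).

Setting $\zeta=1-\mu^2$ and $\cosh\tau=s+|\mu|^2$, we arrive at
\begin{gather}
K_{\mu\bar\mu}=K_0\,G(\mu,u)\ ,\qquad
G(\mu,u)=\int_{\tau_0}^\infty\rho_u(\tau)\sinh\tau\,d\tau\ ,\label{K}\\
\cosh\tau_0=|\mu|^2+|1-\mu^2|\ ,\qquad
K_0=8\pi^2T_7\ell^2L^4=\frac{g_sN^2\ell^2}{64\pi^5\alpha'^2}\ .\nonumber
\end{gather}
The metric depends on $\mu$ only through the depth $\tau_0$ reached by the brane. Writing $\mu=\cosh(\tau_0/2+i\varphi)$ shows that its level sets are ellipses with foci $\pm1$. On the segment $[-1,1]$ the brane touches the tip and $\tau_0=0$.

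\subsection*{Dependence on the baryonic modulus}

The functions $P$ and $\Phi$ are not known in closed form, but we can do without them. By (\ref{yid}) and the definition of $y$, the pair $(y,R)$ obeys the closed system
\begin{equation}
y^2y'=R\sinh^2\tau\ ,\qquad R'=-\frac{u^2q^2\sinh^2\tau}{y^5}\ ,\qquad y(0)=0\ ,\quad R(\infty)=1\ .
\label{sys}
\end{equation}
The second equation shows that $R$ decreases to $1$, so $\rho_u>0$. The first then gives
\begin{equation}
R(\tau)\,p^3\ \le\ y^3\ \le\ R(0)\,p^3\ .
\label{ybound}
\end{equation}
Define
\begin{equation}
\rho_0(\tau)=2\int_\tau^\infty\frac{q^2\sinh^2\tau'}{p^5}\,d\tau'
=2\int_\tau^\infty\frac{qq'}{p^2}\,d\tau'+\frac{q^2}{p^2}\ .
\label{rho0}
\end{equation}
The lower bound in (\ref{ybound}) turns the second equation of (\ref{sys}) into $-R^{5/3}R'\le-\frac12u^2\rho_0'$. Integrating from $\tau$ to infinity gives $R^{8/3}\le1+\frac43u^2\rho_0$, that is,
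\begin{equation}
\rho_u\ \le\ \frac{2}{u^2}\left[\left(1+\frac43u^2\rho_0\right)^{3/8}-1\right]\ <\ \rho_0
\qquad(u\ne0)\ .
\label{key}
\end{equation}
The upper bound in (\ref{ybound}) gives $\rho_u\ge R(0)^{-5/3}\rho_0$, so $\rho_u\to\rho_0$ as $u\to0$. As a check, the two terms on the right of (\ref{rho0}), multiplied by $L^4/\ell^4$, are the KS warp factor and the unwarped $\frac12|B_2|^2$.

At large $\tau$ we have $\rho_0\sim\tau^2e^{-4\tau/3}$. The integral (\ref{K}) therefore converges, and the mode is normalizable. At large $\mu$ it behaves as $G(\mu,0)\sim|\mu|^{-2/3}\ln^2|\mu|$. Integrating (\ref{key}) gives, for every $\mu$,
\begin{gather}
G(\mu,u)<G(\mu,0)\quad(u\ne0)\ ,\qquad G(\mu,u)\to0\quad(|u|\to\infty)\ ,\label{G1}\\
G(\mu,u)\le G(\mu,0)-\frac{5u^2}{12}\int_{\tau_0}^\infty\rho_0^2\sinh\tau\,d\tau+O(u^4)\ .\label{G2}
\end{gather}
The limit in (\ref{G1}) follows by dominated convergence.

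\section{The meta-stable vacua}

We begin with $N_f=1$. The baryonic modulus is a normalizable closed string mode \cite{GHK}, with a kinetic term of order $g_s^{-2}$ at fixed $g_sN$. The D7-brane contributes at order $g_s^{-1}$, both to $K_{\mu\bar\mu}$ and to the mixed components of the metric. Hence $K^{\mu\bar\mu}=1/K_{\mu\bar\mu}$ at leading order, and (\ref{Vgen}) becomes
\begin{equation}
V(\mu,u)=\frac{|mZ_0+\xi Z_0^2\mu|^2}{K_0\,G(\mu,u)}
=\frac{|\xi Z_0^2|^2}{K_0}\,\frac{|\mu-\mu_*|^2}{G(\mu,u)}\ ,\qquad \mu_*=-\frac{m}{\xi Z_0}\ .
\label{V}
\end{equation}

\subsection*{Perturbative stability}

By (\ref{G1}), for each $\mu\ne\mu_*$ the potential has a strict global minimum at $u=0$. By (\ref{G2}) the mass squared of $u$ is positive there. The phase of ${\cal B}/\widetilde{\cal B}$ remains massless as the Nambu-Goldstone boson of baryon number. From now on we set $u=0$.

If $\xi=0$, the potential is positive and grows without bound at large $|\mu|$. So there is no run-away, and its minimum is the segment $-1\le\mu\le1$. The degeneracy along the segment is not protected by a symmetry, and the leading order does not select a point on it. The quartic coupling removes this degeneracy.

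Take first $\mu_*=i\nu$ with $\nu>0$, and write $\mu=x+it$. At fixed $t$, the factor $|\mu-\mu_*|^2$ increases strictly with $|x|$, and $\tau_0$ does not decrease. All local minima therefore have $x=0$. On this line $\cosh\tau_0=1+2t^2$, and
\begin{equation}
\partial_t\ln V=\frac{4t\rho_0}{G}-\frac{2}{\nu-t}
=\frac{4t\rho_0}{G}\,\frac{\nu-\Psi(t)}{\nu-t}\ ,\qquad
\Psi(t)=t+\frac{G}{2t\rho_0}\ ,
\label{dV}
\end{equation}
where $\rho_0$ is evaluated at $\tau_0$. The function $\Psi$ contains no parameters. It is analytic and positive for $t>0$, and it diverges as $t\to0$ and as $t\to\infty$. It therefore has a minimum value
\begin{equation}
\nu_c=\min_{t>0}\Psi(t)\ .
\end{equation}

If $\nu\le\nu_c$, then (\ref{dV}) shows that $V$ decreases for $t<\nu$ and increases for $t>\nu$. The only minimum is the zero at $\mu_*$. If $\nu>\nu_c$, let $t_0=\inf\{t>0:\Psi(t)<\nu\}$. Then $0<t_0<\nu$, and $\partial_tV$ changes sign from negative to positive at $t_0$. Thus {\it a SUSY breaking minimum at $u=0$ exists if and only if $\nu>\nu_c$}, and in that case $\mu=it_0$ is one.

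Near $x=0$ we have $\cosh\tau_0=1+2t^2+2t^2x^2/(1+t^2)+O(x^4)$. The Hessian at $\mu=it_0$ is diagonal, with
\begin{equation}
\partial_x^2\ln V=\frac{2}{(\nu-t_0)^2}+\frac{4t_0^2}{1+t_0^2}\,\frac{\rho_0}{G}\ ,\qquad
\partial_t^2\ln V=-\frac{4t_0\rho_0}{G}\,\frac{\Psi'(t_0)}{\nu-t_0}\ .
\label{Hess}
\end{equation}
Both entries are positive unless $\nu$ belongs to the discrete set of critical values of $\Psi$. For large $\nu$ this exception does not occur. With $r=G(0,0)/\rho_0(0)$ and $K=K_0G(0,0)$, we have $\Psi\simeq r/2t$ at small $t$. The position, energy and masses are then
\begin{equation}
t_0\simeq\frac{r}{2\nu}\ ,\qquad V_0\simeq\frac{|mZ_0|^2}{K}\ ,\qquad
m_t^2\simeq\frac2r\,\frac{V_0}{K}\ ,\qquad
m_x^2\simeq\frac{1}{\nu^2}\left(1+\frac r2\right)\frac{V_0}{K}\ .
\end{equation}

The D7-brane is smooth at this vacuum, since $\mu\ne\pm1$. The minimum is non-degenerate apart from the Nambu-Goldstone direction, so it persists under small corrections. Precisely, we fix $\nu$, take $g_sN$ large and $g_sN_f$ small, and then take $m$ small. The corrections in $1/g_sN$, in $g_sN_f$, and of order $m^3$ then only displace the minimum slightly. All other modes are already massive at $m=0$ and remain so.

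For the same reason the minimum persists when $\mu_*$ is moved slightly off the imaginary axis. This is enough to cover arbitrary phases of $m$ and $\xi$. Since $Z_0^2\propto S$, the $N$ values of the gaugino condensate give $Z_0\to e^{i\pi j/N}Z_0$, and the sign of $Z_0$ is a convention. For one of them $|\arg\mu_*-\pi/2|\le\pi/2N$. At large $N$ the vacuum therefore exists without any tuning of phases.

Now let $N_f>1$. For diagonal $Z$ the branes are independent probes, and the $U(1)^{N_f}$ symmetry forbids mixing between diagonal and off-diagonal entries in the metric. So $V$ is the sum of (\ref{V}) over the eigenvalues. Expand around $Z=Z_0(it_0+H_1+iH_2)$, with $H_1,H_2$ Hermitian. By $U(N_f)$ invariance the quadratic part of $V$ is a combination of $\Tr H_aH_b$ and $\Tr H_a\,\Tr H_b$. Such a form is determined by its values on diagonal matrices. Hence all $N_f^2$ complex scalars have the Hessian (\ref{Hess}). The vacuum is stable, preserves $U(N_f)$ up to mixing with baryon number, and has $N_f$ times the energy.

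\subsection*{SUSY vacua and lifetime}

Supersymmetry is restored at $Z=Z_0\mu_*{\bf 1}$, where the D7-branes end at $\cosh\tau_0=1+2\nu^2$. This vacuum lies in the same background and in the same probe approximation. The decay is a motion of the D7-branes up the throat.

We bound its action by an argument similar to that of \cite{ST}. Let $V_0$ be the energy of the meta-stable vacuum, and let $d$ be the distance from its Nambu-Goldstone orbit in the K\"ahler metric. Choose $d_0>0$ such that $V\ge V_0$ for $d\le d_0$. At fixed $\mu_*$ the radius $d_0$ is independent of $m$, because $m$ only sets the overall scale of $V$. Since $V\ge0$ everywhere,
\begin{equation}
V_0-V\le V_0\,d^4/d_0^4\ .
\end{equation}
Let $I$ be the gradient part of the Euclidean action of a bounce. Stationarity under dilatations gives $I=2\int d^4x\,(V_0-V)$ and $S_{\rm bounce}=I/2$. Also $I\ge\int(\partial d)^2$. The sharp Sobolev inequality in four dimensions \cite{Tal} reads $\int d^4\le\frac{3}{32\pi^2}\left(\int(\partial d)^2\right)^2$. Combining these gives $I\le3V_0I^2/(16\pi^2d_0^4)$, and so
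\begin{equation}
S_{\rm bounce}\ \ge\ \frac{8\pi^2}{3}\,\frac{d_0^4}{V_0}\ \propto\ \frac{1}{|m|^2}\ .
\end{equation}
The size of the bounce scales as $1/|m|$, so the low energy description applies to it.

The vacuum can also decay by changing discrete data, such as the phase of $S$, the flux $n$, or the branch itself. These channels involve domain walls whose tension $T$ stays finite as $m\to0$, while the energy gain is at most $V_0$. Their thin-wall action \cite{Col} is at least $27\pi^2T^4/2V_0^3\propto|m|^{-6}$. The vacuum is therefore parametrically long-lived.

\section{Discussions}

The gauge theory $SU(2N+1)\times SU(N)$ singled out in \cite{Hirano} does have a meta-stable vacuum described by the KS geometry and a probe, and one flavor suffices. No hierarchy between the two gauge couplings, and no small value of $\lambda$, is needed. The coupling $\kappa$ plays an essential part, as it ties the meson to the position of the brane through (\ref{dict}). Unlike that of an anti-D3-brane, the energy of this vacuum can be lowered continuously in a fixed throat by lowering $m$.

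The calculation also settles, for this theory at strong coupling, the sign question raised in \cite{KSV}. The baryonic direction is stable, both locally and globally. Mobile D3-branes are known to have a similar restoring effect on the baryonic branch \cite{DKS}. The mesonic direction is more delicate: with a pure mass term, one real component is stable and the other is flat at leading order.

Several questions are not answered here. For $\xi=0$ we do not know which point of the segment is selected by the corrections, and the D7-brane is singular at its two ends. We have not treated the case $N_f>M-N$ with all quarks equally light, where the vacua of \cite{Hirano} break the flavor symmetry. Our results concern the cascading theory and do not decide the ISS conjecture for SQCD itself. Finally, an application to flux compactifications would require computing $m$ and $\xi$ from the compact geometry.

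\end{document}
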